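# Pipelined EVDDs: Work-Efficient Parallel Decision Diagrams for Quantum Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge-valued decision diagrams (EVDDs) are a standard data structure for simulating and verifying quantum circuits. Parallel packages such as Q-Sylvan speed up wide diagrams, but gain little on compact ones, and merge nodes with a tolerance that carries no guarantee. We present an algorithm that builds reduced EVDDs from the top down, so that many gates can pass through one diagram at the same time. Its work is linear in the total size of the diagrams, up to sorting. A nearest-neighbour circuit with $n$ qubits and $m$ gates takes $O(n+m)$ parallel rounds, whereas the recursive algorithm can need $\Omega(nm)$ steps on any number of cores. For arbitrary unitary gates, a finite-precision version meets any prescribed error bound with polynomially many bits per value, and with high probability never exceeds the exact diagram size. We also obtain exact randomized equivalence checking for circuits with rotation gates. All results are proved; we report no experiments.

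## 1 Introduction

Designing and compiling quantum circuits requires classical tools that simulate a circuit or check two circuits for equivalence. Many such tools store states and gates as edge-valued decision diagrams (EVDDs) [11,18,22], which are often exponentially smaller than the vectors they encode.

Parallelizing these tools has proved difficult. Earlier implementations reached speedups of about ×3 [8,10]. Brand and Laarman's Q-Sylvan [3] reaches ×18 on 64 cores by running the recursive calls of each operation as separate tasks. However, on its "high sharing" instances, with fewer than $n\log n$ nodes, the 99th-percentile speedup on 64 cores is at most ×1.2. The recursion creates a node only after its children, and a gate starts only when the previous one has finished.

A second obstacle is arithmetic. Q-Sylvan identifies edge values that differ by less than $10^{-14}$, which bounds neither the error nor the number of missed merges. Error bounds have since been proved for diagrams without edge values [4]. Quist, Coopmans and Laarman [12] give exact EVDDs with size and runtime guarantees for Clifford+$T$ and related gate sets, but not for general rotations.

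In this paper, we address both obstacles by recognizing a node before its children exist. We do so with random linear fingerprints, chosen such that a gate invalidates only those between its first and last qubit. Let $S$ be the total size of the exact reduced diagrams of all intermediate states. Let $L$ be the sum of the ranges of the gates, so that $L\le 2m$ for nearest-neighbour circuits. Our contributions are as follows:

1. A pipelined algorithm with $O(S)$ arithmetic operations and $O(n+L)$ rounds (Theorem 1).
2. Two use cases: simulation of arbitrary gates with guarantees on both error and size (Theorem 2), and exact equivalence checking with short words (Theorem 3).
3. A proof that the recursive algorithm can be worse by a factor $n/\log n$ in span and almost quadratically worse in work (Section 5).
4. A deterministic algorithm that applies a gate of any range in polylogarithmic span, with near-linear work on narrow diagrams (Theorem 4).

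Random fingerprints for decision diagrams go back to Blum, Chandra and Wegman [2], and have been used to construct free Boolean diagrams [14]. Level-by-level processing is also established [13,16], and Sanghavi et al. [13] already pipeline dependent BDD operations. These level-by-level methods first build an unreduced result and then reduce it bottom-up. Our pipeline keeps every level reduced, however many gates are in progress. To our knowledge, the resulting bounds and the merging rule of Theorem 2 are new.

## 2 Quantum computing and EVDDs

We view a state as a function $\psi:\{0,1\}^n\to\mathbb F$, where $\mathbb F$ is a field, usually $\mathbb C$. For $x\in\{0,1\}^j$, the *cofactor* $\psi_x$ at level $j$ is obtained by fixing qubits $1,\dots,j$ to $x$. The *width* $w_j(\psi)$ is the number of lines spanned by the non-zero cofactors at level $j$. We put $N(\psi)=\sum_{j=0}^n w_j(\psi)$.

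An EVDD has a root at level $0$ and a terminal, holding a scalar, at level $n$. A node $v$ at level $j<n$ has two outgoing edges $y\in\{0,1\}$. Edge $y$ has a value $\mathrm{val}(v,y)$ and, if this is non-zero, a child $v[y]$ at level $j+1$. The node denotes the vector $[\![v]\!]$ given by
$$[\![v]\!]_y=\mathrm{val}(v,y)\,[\![v[y]]\!].$$
A diagram is *reduced* if all nodes are reachable and the nodes of each level denote non-zero, pairwise non-proportional vectors. It then has exactly $w_j(\psi)$ nodes at level $j$. One final bottom-up sweep brings it into any of the usual normal forms. We do not skip levels; skipping, as in [3], can save up to a factor $n$ in size.

A circuit is a sequence of invertible gates $G_1,\dots,G_m$, each acting on at most a constant number $k$ of qubits. If the first and last qubit of $G_t$ are $a_t$ and $b_t$, its *range* is $r_t=b_t-a_t+1$. Starting from $\psi^0\neq0$, let $\psi^t=G_t\psi^{t-1}$, and define
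$$S=\sum_{t=0}^m N(\psi^t),\qquad W=\max\{2,\max_{t,j}w_j(\psi^t)\},\qquad L=\sum_{t=1}^m r_t .$$
Note that $S\ge(m+1)(n+1)$.

We measure *work* (the total number of operations) and *span* (the longest chain of dependent operations) on a PRAM. By Brent's scheduling principle, $P$ processors need time $O(\text{work}/P+\text{span})$. In Section 3, field operations and comparisons in some total order on $\mathbb F$ have unit cost. Section 4 accounts for word lengths.

## 3 Pipelined EVDD operations

**Fingerprints.** For every time $t$ and level $j$ we define a random linear functional $g^t_j$ on the vectors over qubits $j+1,\dots,n$. The functional $g^t_n$ is the identity. For $t\ge1$,
$$
g^t_j(f)=\begin{cases}
g^{t-1}_j(G_t^{-1}f) & \text{if } j<a_t,\\
\alpha_0\,g^t_{j+1}(f_0)+\alpha_1\,g^t_{j+1}(f_1) & \text{if } a_t\le j<b_t,\\
g^{t-1}_j(f) & \text{if } j\ge b_t.
\end{cases}\tag{1}
$$
Here $\alpha_0,\alpha_1$ are fresh independent random coefficients for each pair $(t,j)$. For $t=0$ we use the middle case at every level $j<n$.

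The first case is what permits pipelining. Above the gate, a cofactor changes from $f$ to $G_tf$, but its fingerprint stays the same. No update therefore has to travel to the root. The functionals of adjacent levels become inconsistent with each other, which does no harm: we only ever compare vectors within one level.

Let $h^t_j$ be an independent copy of this family. We omit indices when they are clear, and call $z(f)=h(f)/g(f)$ the *key* of $f$. Proportional vectors have equal keys. If $g(f)$ and $g(f')$ are non-zero, then
$$d=f-\frac{g(f)}{g(f')}f'\quad\text{satisfies}\quad h(d)=g(f)\,\bigl(z(f)-z(f')\bigr).\tag{2}$$

**Lemma 1.** *Draw the coefficients uniformly from a finite set $E\subseteq\mathbb F$. With probability at least $1-nSW/|E|$, the following holds for all $t$ and $j$. Every non-zero cofactor $f$ of $\psi^t$ at level $j$ has $g^t_j(f)\ne0$, and non-proportional ones have different keys.*

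*Proof.* We claim that $\Pr[g^t_j(f)=0]\le(n-j)/|E|$ for each fixed $f\neq0$, by induction on $t$ and then on $n-j$. The first and third cases of (1) reduce to time $t-1$. In the middle case, choose $y$ with $f_y\ne0$. Unless $g^t_{j+1}(f_y)=0$, at most one value of $\alpha_y$ gives $g^t_j(f)=0$. This proves the claim.

Now condition on a family $g$ that vanishes on no non-zero cofactor. For non-proportional $f,f'$, the vector $d$ in (2) is fixed and non-zero. Hence $h(d)=0$ has probability at most $n/|E|$. There is one bad event per line and one per unordered pair of lines, so at most $\sum_{t,j}w_j(\psi^t)^2\le SW$ in total. ∎

**Describing new nodes.** We maintain that every node $v$ denotes an actual cofactor $\psi^t_{x(v)}$ and stores its two fingerprints. The prefix $x(v)$ is needed only in the analysis.

Fix a gate $G=G_t$ on the qubit set $Q$, with first qubit $a$ and last qubit $b$. We call the nodes of $\psi^{t-1}$ *old*. Consider a level $j\ge a-1$ and assignments $s,s'$ to $Q\cap\{1,\dots,j\}$. Let $G^{s,s'}$ be the block of $G$ with output bits $s$ and input bits $s'$, viewed as an operator on qubits $j+1,\dots,n$. It equals $G$ for $j=a-1$ and is a scalar for $j\ge b$.

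Let $x\in\{0,1\}^j$ have the bits $s$ on $Q$, and let $x[s']$ be $x$ with these bits replaced by $s'$. Then
$$\psi^t_x=\sum_{s'}G^{s,s'}\psi^{t-1}_{x[s']}.\tag{3}$$
Following $x[s']$ in the old diagram gives $\psi^{t-1}_{x[s']}=c_{s'}[\![u_{s'}]\!]$ for a scalar $c_{s'}$ and an old node $u_{s'}$. The *description* of $\psi^t_x$ consists of $s$ and these at most $2^k$ pairs $(c_{s'},u_{s'})$. Pairs with coefficient zero are omitted.

A description is extended from $x$ to $xy$ in constant time:

- If $j+1\notin Q$, replace each pair $(c,u)$ by $(c\cdot\mathrm{val}(u,y),\,u[y])$.
- If $j+1\in Q$, append $y$ to $s$. Replace the pair $(c,u)$ with index $s'$ by the two pairs $(c\cdot\mathrm{val}(u,y'),\,u[y'])$ with indices $s'y'$, for $y'\in\{0,1\}$.

**Applying a gate.** For an old node $u$ at level $j\ge a$, put $T_j(s,s',u)=g^t_j(G^{s,s'}[\![u]\!])$. By (3) and linearity,
$$g^t_j(\psi^t_x)=\sum_{s'}c_{s'}\,T_j(s,s',u_{s'}).\tag{4}$$
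For $j\ge b$, the entry $T_j(s,s',u)$ is the scalar $G^{s,s'}$ times the stored fingerprint of $u$. For $a\le j<b$, the middle case of (1) gives
$$
T_j(s,s',u)=\begin{cases}
\sum_{y}\alpha_y\,\mathrm{val}(u,y)\,T_{j+1}(s,s',u[y]) & \text{if } j+1\notin Q,\\[2pt]
\sum_{y,y'}\alpha_y\,\mathrm{val}(u,y')\,T_{j+1}(sy,s'y',u[y']) & \text{if } j+1\in Q.
\end{cases}\tag{5}
$$
The same formulas hold for $h$. They lead to Algorithm 1.

> **Algorithm 1: applying the gate $G_t$.**
>
> 1. For $j=b,\dots,a$, run **Up**$(t,j)$: compute the tables $T_j$ for $g$ and $h$.
> 2. Keep all nodes at levels $j<a$. Give each node $v$ at level $a-1$ the description with the single pair $(1,v)$.
> 3. For $j=a,\dots,n$, run **Down**$(t,j)$:
>    - For each node $v$ of $\psi^t$ at level $j-1$ and each bit $y$, extend the description of $v$ by $y$. This describes a *candidate* $f$. Compute $g(f)$ and $h(f)$ by (4).
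>    - Turn each candidate with $g(f)=0$ into a zero edge, and sort the others by key.
>    - Make one candidate per key a new node, keeping its description and fingerprints.
>    - Point the edge of each remaining candidate $f$ to the node $f'$ with the same key, with value $g(f)/g(f')$. The edge of $f'$ itself has value $1$.
> 4. The terminal holds its own $g$-fingerprint.

**Lemma 2.** *On the event of Lemma 1, Algorithm 1 turns the reduced diagram of $\psi^{t-1}$ into that of $\psi^t$, with correct fingerprints. It uses $O(N(\psi^{t-1})+N(\psi^t))$ field operations.*

*Proof.* For $|x|<a$ we have $\psi^t_x=G\psi^{t-1}_x$. As $G$ is linear and invertible, the nodes of these levels and the edges between them remain correct. Their fingerprints remain correct by (1).

Suppose that level $j-1\ge a-1$ is correct. Then the candidates are cofactors at level $j$, and every non-zero cofactor at that level is proportional to one of them. By Lemma 1, the algorithm discards exactly the zero candidates and keeps one per line. If $f=\lambda f'$, then $\lambda=g(f)/g(f')$, so the edge values are correct. The terminal is correct because $g^t_n$ is the identity.

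The tables have $O(1)$ entries per old node, and there are two candidates per node of $\psi^t$. Each costs $O(1)$ operations. ∎

**Parallelization.** Within one Up or Down task, all nodes are handled in parallel. In addition, we overlap the tasks of different gates. Let *layer* $j$ consist of the nodes at level $j$, their fingerprints, and the edges entering that level. Let $R_0$ be the number of rounds used for initialization, and put $R_t=R_{t-1}+2r_t$. We run
$$\text{Up}(t,j)\text{ in round }R_{t-1}+2b_t-j+1,\qquad \text{Down}(t,j)\text{ in round }R_t+j.$$
Each gate thus moves down the diagram at one level per round, $2r_t$ rounds behind its predecessor.

**Theorem 1.** *Given the reduced EVDD of $\psi^0$, this schedule computes the reduced EVDD of $\psi^m$ with probability at least $1-nSW/|E|$. On that event it uses $O(S)$ field operations and $O(n+L)$ rounds. Including sorting and scheduling,*
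$$\text{work}=O(S\log W),\qquad \text{span}=O\bigl((n+L)\log(nW)\bigr).$$
*It needs $O(nW)$ memory besides the circuit and its schedule.*

*Proof.* A top-down sweep picks one path to each initial node and rescales the node by the product of the values on that path. Every node then denotes an actual cofactor. A bottom-up sweep computes the fingerprints. Hence $R_0=O(n)$.

We show by induction that layer $j$ of $\psi^t$ is complete after round $R_t+j$. For $j<a_t$, the layer is inherited from $\psi^{t-1}$. The Up tasks of gate $t$ occupy, in the required order, rounds $R_{t-1}+b_t+1$ to $R_t+a_t-1$. They read only layers $j\le b_t$ of $\psi^{t-1}$, which are complete after round $R_{t-1}+b_t$.

The task Down$(t,j)$ reads the old layer $j$, the table $T_j$, and the descriptions at level $j-1$. All of these are available before round $R_t+j$. This proves the claim. Lemma 2 then gives correctness and the number of field operations, and the last round is $R_m+n=O(n+L)$.

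Gate $t$ does not read the old layer $j$ after round $R_t+j$, and no later gate uses that layer until this round has ended. One copy of each layer, table and list of descriptions therefore suffices, which gives the memory bound.

Each gate is active for at most $3n$ rounds. The gates active in one round form an interval of length $O(n)$, so scheduling costs $O(nm)=O(S)$ work. A round consists of constant-time operations, prefix sums, and sorts of at most $2W$ keys each. With parallel merge sort [7], its span is $O(\log(nW))$, and sorting adds a factor $O(\log W)$ to the work. ∎

For a nearest-neighbour circuit with $m\ge n$, the running time on $P$ processors is therefore $O(S\log W/P)$ for all $P\le S/(m\log(nW))$. Up to the logarithm, the number of usable processors is the average number of nodes in the *whole* diagram, however narrow the diagram is.

## 4 Use cases

We now remove the assumption of exact unit-cost arithmetic, first for simulation and then for equivalence checking.

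### 4.1 Simulation

Let the gates be arbitrary unitaries whose entries can be read to any desired precision, and let $\psi^0=|0\cdots0\rangle$. We use fixed-point numbers with $B$ fractional bits, and round real and imaginary parts towards zero. Norms are Euclidean, and $\tilde O$ hides factors polylogarithmic in $nWB$.

**Theorem 2.** *Let $0<\varepsilon,\gamma<1/2$. For a suitable*
$$B=O\bigl(m\,(n+\log(m/\gamma))+\log(1/\varepsilon)\bigr),$$
*a version of the pipelined algorithm has the following properties with probability at least $1-\gamma$.*

1. *For all $t$ and $j$, its diagram after gate $t$ has at most $w_j(\psi^t)$ nodes at level $j$.*
2. *Its final diagram denotes a vector $\varphi$ with $\|\varphi-\psi^m\|\le\varepsilon$.*
3. *Counted in bit operations, its work is $\tilde O(BS)$ and its span is $\tilde O(n+L)$.*

The theorem needs no algebraic assumption on the gates. It also needs no lower bound on non-zero amplitudes or on the distance between distinct nodes.

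**Size of fingerprints.** We draw the real and imaginary parts of all coefficients uniformly from $[-\frac12,\frac12]$. The algorithm reads only their first $B$ bits.

**Lemma 3.** *We always have $|g(f)|\le\|f\|$. For fixed $f\ne0$ and $A>0$, we have $\Pr[\,|g(f)|<\|f\|/A\,]\le6^n/A$. The same holds for $h$.*

*Proof.* The first claim follows by induction from (1), unitarity, and $|\alpha_0|^2+|\alpha_1|^2\le1$.

For the second, we show that $\mathbb E[1/|g^t_j(f)|]\le6^{n-j}/\|f\|$ and apply Markov's inequality. The first and third cases of (1) preserve this bound. For the middle case, note that among sets of area one, the integral of $1/|\alpha-\beta|$ is largest for the disc centred at $\beta$, where it is $2\sqrt\pi$. Choose $y$ with $\|f_y\|\ge\|f\|/\sqrt2$. Integrating over $\alpha_y$ gives
$$\mathbb E\frac1{|g^t_j(f)|}\le2\sqrt\pi\;\mathbb E\frac1{|g^t_{j+1}(f_y)|}\le\frac{2\sqrt{2\pi}\cdot6^{n-j-1}}{\|f\|}\le\frac{6^{n-j}}{\|f\|}.\qquad∎$$

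Let $A$ be the least power of two with $A\ge2(m+1)24^n/\gamma$. As in Lemma 1, we apply Lemma 3 to $g$ on every line, and then to $h$ on the vector $d$ of (2) for every pair of lines. There are at most $2(m+1)4^n$ such events. So with probability at least $1-\gamma$, all non-zero cofactors $f,f'$ of the same state and level satisfy
$$\|f\|\le A|g(f)|,\qquad\Bigl\|f-\frac{g(f)}{g(f')}f'\Bigr\|\le A\,|g(f)|\,|z(f)-z(f')|.\tag{6}$$
In particular $|z(f)|\le A$. We assume (6) for the rest of this subsection.

**Merging with inexact keys.** Suppose that the computed fingerprints $\tilde g,\tilde h$ of all candidates have error at most $\eta$, where $4\cdot2^{-B}\le\eta\le1$. A small candidate has an unreliable key, but merging it wrongly also causes little error. We therefore give each candidate a tolerance inversely proportional to its fingerprint.

> **Algorithm 2: merging the candidates of one level.**
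>
> 1. Turn each candidate with $|\tilde g(f)|\le2\eta$ into a zero edge.
> 2. For the others, let $\tilde z(f)$ be the rounded quotient $\tilde h(f)/\tilde g(f)$, and let $\rho(f)=4A\eta/|\tilde g(f)|$.
> 3. Consider the candidates whose keys lie in the axis-parallel square with centre $\tilde z(f)$ and half-side $2\rho(f)$. The *parent* of $f$ is the one with the largest $|\tilde g|$. Ties are broken by a fixed order.
> 4. The candidates that are their own parents become nodes. From each $f$, follow parents until such a node $f'$ is reached. Point the edge of $f$ to $f'$, with the rounded value $\lambda$ of $\tilde g(f)/\tilde g(f')$.

**Lemma 4.** *The nodes chosen by Algorithm 2 are non-zero and pairwise non-proportional. Every edge satisfies $|\lambda|\le1$ and $\|f-\lambda f'\|\le2^{n+5}A^2\eta$, where $\lambda f'=0$ for a zero edge.*

*Proof.* A discarded candidate has $|g(f)|\le3\eta$, so $\|f\|\le3A\eta$. A surviving one has $0<|g(f)|\le2|\tilde g(f)|$ and $|\tilde g(f)|\le2$. Each rounding contributes at most $\eta/2$. Since $\tilde h-z\tilde g=(\tilde h-h)-z(\tilde g-g)$,
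$$|\tilde z(f)-z(f)|\le\frac{(1+A)\eta}{|\tilde g(f)|}+\frac\eta2\le\rho(f).$$

Take two nodes $f_1,f_2$, with $f_2$ preferred in step 3. Then $\tilde z(f_2)$ lies outside the square of $f_1$. So the two computed keys differ by more than $2\rho(f_1)\ge\rho(f_1)+\rho(f_2)$. The true keys therefore differ, and the nodes are not proportional.

Along a chain of parents, $|\tilde g|$ does not decrease and $\rho$ does not increase. In particular $|\lambda|\le1$. There are at most $2^n$ candidates, so the chain from $f$ to $f'$ has at most $2^n-1$ steps. Each moves the computed key by at most $3\rho(f)$. Thus $|z(f)-z(f')|\le3\cdot2^n\rho(f)$, and (6) gives
$$\Bigl\|f-\frac{g(f)}{g(f')}f'\Bigr\|\le24\cdot2^nA^2\eta .$$
Finally, $|\lambda g(f')-g(f)|\le3\eta$. By (6), replacing $g(f)/g(f')$ by $\lambda$ adds at most $3A\eta$. ∎

*Proof of Theorem 2.* We run Algorithm 1 with the merging rule of Algorithm 2. Sums of products are evaluated exactly and then rounded once. Put
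$$\delta_0=4n\,2^{-B},\qquad\eta_t=2^{k+2}4^n\delta_{t-1},\qquad\delta_t=2^{n+5}A^2\eta_t ,$$
and use $\eta=\eta_t$ for gate $t$. Choose the least $B$ with $3\cdot2^n\delta_m\le\varepsilon$. As $\log A=O(n+\log(m/\gamma))$, this $B$ has the stated size.

We maintain the following invariant. After gate $t$, each node $v$ is associated with a cofactor $f_v=\psi^t_{x(v)}$ of the *exact* state, such that:

- (a) the vectors $f_v$ of one level are non-zero and pairwise non-proportional;
- (b) $|\mathrm{val}(v,y)|\le1$ and $\|(f_v)_y-\mathrm{val}(v,y)f_{v[y]}\|\le\delta_t$;
- (c) the stored fingerprints are within $\delta_t$ of $g(f_v)$ and $h(f_v)$.

The initial diagram is a path with edge values $1$. Its fingerprints are products of at most $n$ coefficients, with error at most $3n\,2^{-B}$. So the invariant holds for $t=0$.

Consider gate $t$ and write $\delta=\delta_{t-1}$. Every rounding error, including those in gate entries and random coefficients, is at most $\delta$. Above the gate, the invariant is preserved by unitarity and (1). For the other levels we bound the error in (4). All cofactors, gate blocks and functionals have norm at most $1$.

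*Descriptions.* The computed coefficients satisfy $|c_{s'}|\le1$. One extension adds at most $\delta$ to $\|\psi^{t-1}_{x[s']}-c_{s'}f_{u_{s'}}\|$ by (b), and at most $\delta$ by rounding. This norm therefore stays below $2n\delta$.

*Tables.* Define the exact $T_j$ with $f_u$ in place of $[\![u]\!]$, and let $e_j$ be the largest error in the computed table. For $j\ge b$, property (c) gives $e_j\le4\delta$. For $a\le j<b$, the exact tables satisfy (5) up to $4\delta$ by (b). Each of the at most four computed terms has error at most $e_{j+1}+\delta$. With the final rounding, $e_j\le4e_{j+1}+9\delta$. Hence $e_j\le2\cdot4^n\delta$ for all $j$.

By (3) and (4), the fingerprints of each candidate thus have error at most
$$2^k(2n\delta+2\cdot4^n\delta)+\delta\le\eta_t .$$
This gives (c), and Lemma 4 gives (a) and (b).

Property (a) is claim 1. For claim 2, let $\epsilon_j$ be the largest value of $\|f_v-[\![v]\!]\|$ at level $j$ of the final diagram. Then $\epsilon_n\le\delta_m$ by (c), and $\epsilon_j\le2(\delta_m+\epsilon_{j+1})$ by (b). So $\epsilon_0\le3\cdot2^n\delta_m\le\varepsilon$.

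For claim 3, the schedule is that of Theorem 1, and claim 1 bounds the size of every task. Step 3 of Algorithm 2 is a batch of planar range-maximum queries. A range tree answers these with polylogarithmic work per candidate and polylogarithmic span [17]. Step 4 is pointer jumping. Comparisons involving moduli are done exactly on their squares. All numbers have $O(B)$ bits, so each arithmetic operation takes $\tilde O(B)$ work and polylogarithmic span. ∎

### 4.2 Equivalence checking

Circuits $U$ and $V$ are equivalent if $UV^\dagger$ is a multiple of the identity. The alternating algorithm [5], used in [3], starts from the identity matrix. It multiplies by gates of $U$ on the left and by inverse gates of $V$ on the right, in some interleaved order.

We regard the matrix as a vector on $2n$ variables, with row and column variables interleaved. Each multiplication is then a gate on at most $k$ variables, with its range at most doubled. Below, $m,S,W,L$ refer to this sequence of exact complex vectors. The Pauli algorithm [19] also consists of such sequences, so Theorem 1 applies to it as well.

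Let $\zeta=e^{2\pi i/M}$, and let $\xi$ be a transcendental number of modulus one. We assume that every gate entry is $2^{-O(1)}$ times a sum of $O(1)$ terms $\pm\zeta^e\xi^{e'}$ with $|e'|\le D$, where $D\ge1$. The inverse gates then have the same form.

This covers the standard OpenQASM 2.0 gates with angles $(\nu\pi+\nu')/q$, for integers $\nu,\nu'$ and a common denominator $q$. Indeed, take $M=8q$, $D=O(1+\max|\nu'|)$ and $\xi=e^{i/(2q)}$, which is transcendental by Lindemann's theorem.

Equivalence does not depend on the magnitudes of the entries, so we can compute modulo a prime. This idea is familiar from cyclotomic identity testing [1], and Chuklanov [6] applies it to weighted automata for circuit generators.

**Theorem 3.** *Given $0<\gamma<1/2$ and a bound $\Lambda\ge S$, equivalence can be decided in a random field $\mathbb F_p$ with $\log p=O(\log(MD\Lambda/\gamma))$. With probability at least $1-\gamma$, the answer is correct, the work is $O(S\log W)$, and the span is $O((n+L)\log(nW))$.*

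The bounds count operations in $\mathbb F_p$. They exclude the choice of $p$ and of a root of unity, which depends only on $M,D,\Lambda,\gamma$, and the mapping of the gate entries into $\mathbb F_p$. The bound $\Lambda=(m+1)2^{2n+1}$ is always valid. In practice, $\Lambda$ would be the available work budget.

*Proof.* We use the quantitative form of Linnik's theorem [9, Cor. 18.8]. There is an absolute constant $C_0$ such that, for $X\ge M^{C_0}$, the number of primes $p\le X$ with $p\equiv1\pmod M$ is $\Omega(X/(M^{3/2}\log X))$. Take $X=(MD\Lambda/\gamma)^C$ for a large constant $C$. At least $\sqrt X$ such primes lie in $[\sqrt X,X]$, and we choose one uniformly.

Map $\zeta$ to an element of order $M$ in $\mathbb F_p$, and $\xi$ to a uniform non-zero element. As $\xi$ is transcendental, this defines a ring homomorphism on $\mathbb Z[\frac12,\zeta,\xi^{\pm1}]$. The gates remain invertible. Proportionality is the vanishing of all $2\times2$ minors, so no width increases. Theorem 1 with $E=\mathbb F_p$ therefore computes the image of $UV^\dagger$ within the stated bounds, except with probability $O(\Lambda^3/\sqrt X)$.

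We accept if this image is a scalar matrix. That is the case exactly when each even level has one node, and the $2\times2$ matrix of path values between any two consecutive even levels is scalar. If the circuits are equivalent, the image passes this test.

Otherwise, some off-diagonal entry of $UV^\dagger$, or some difference of two diagonal entries, is a non-zero number $\beta$. Expand it as a sum over paths through the $m$ gates. After multiplication by a power of two and by $\xi^{mD}$, it is a polynomial in $\xi$ of degree at most $2mD$. Its coefficients are sums of $2^{O(m)}$ terms $\pm\zeta^e$.

Let $\kappa$ be a non-zero coefficient. Its algebraic norm is a non-zero integer of absolute value at most $2^{O(mM)}$, and so has $O(mM)$ prime divisors. Since $\kappa$ divides its norm in $\mathbb Z[\zeta]$, its image is non-zero for every other prime $p$. In that case, at most $2mD$ choices for the image of $\xi$ send $\beta$ to zero.

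The total failure probability is $O((\Lambda^3+mM+mD)/\sqrt X)$. As $m\le\Lambda$, this is at most $\gamma$ for large $C$. ∎

## 5 Analytical evaluation

We compare against the recursive Plus and Multiply operations used in Q-Sylvan [3, Algs. 1 and 2], applied one gate after another. We grant them exact arithmetic, an unbounded cache, and any number of cores.

### 5.1 Span

**Proposition 1.** *For all $n\ge3$ and $m$, there are an initial state and $m$ single-qubit gates with $W\le4$ on which the recursive algorithm has span $\Omega(nm)$. The pipelined algorithm has work $O(nm)$ and span $O((n+m)\log n)$.*

*Proof.* Let $u_j=|+\rangle^{\otimes(n-j)}$ and $v_j=|-\rangle^{\otimes(n-j)}$. Start from $(|0\rangle u_1+|1\rangle v_1)/\sqrt2$. Apply $m$ real rotations by an angle $\theta$ to qubit 1, where $0<m\theta<\pi/4$.

After gate $t$, every cofactor at a level $1\le j<n$ is proportional to $u_j\pm\tan(t\theta)\,v_j$ or $u_j\pm\cot(t\theta)\,v_j$. So $W\le4$, and Theorem 1 gives the upper bounds.

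The prefixes $0,00,\dots$ lead through the $n-1$ nodes $u_j-\tan(t\theta)\,v_j$. Below the root, earlier gates have created only nodes of earlier states and nodes with a zero edge. The nodes on this path are of neither kind, and none can be skipped. The recursion creates each only after its child, so every gate takes $\Omega(n)$ sequential steps. ∎

These diagrams have $O(n)$ nodes, so they lie in the "high sharing" category of [3]. For $m\ge n$, the span improves by a factor $\Omega(n/\log n)$.

### 5.2 Work

It is known that recursive BDD operations need not be linear in the size of their input and output [21]. For EVDDs this already happens with one Hadamard gate.

**Proposition 2.** *There is an infinite family of states on which the recursive algorithm makes $\Omega(S^2/\log^2S)$ calls to apply one Hadamard gate. Algorithm 1 uses $O(S)$ field operations.*

*Proof.* Take $n=2\ell+2$ qubits. Read them as one bit, two $\ell$-bit integers $i$ and $i'$, and a last bit. Up to normalization, define the cofactors on the last bit by
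$$\psi_{0,i,i'}=(i,\,1),\qquad\psi_{1,i,i'}=(-i',\,1).$$
After a Hadamard gate on qubit 1, these become proportional to $(i-i',2)$ and $(i+i',0)$. In both states, each cofactor is determined by the first bit and one partial sum with fewer than $2^{\ell+1}$ possible values. So $2^\ell\le S=O(\ell\,2^\ell)$.

The call that adds $\psi_0$ and $\psi_1$ reaches all $4^\ell$ pairs of nodes $\bigl((i,1),(-i',1)\bigr)$. These pairs are distinct, and the cache only avoids repeated visits. ∎

### 5.3 Limitations

The span cannot be polylogarithmic in $m$ for all circuits unless $\mathsf P\subseteq\mathsf{RNC}$. Circuits of NOT, Toffoli and SWAP gates on basis states evaluate arbitrary Boolean circuits while keeping all widths equal to one.

If most gates have range $\Theta(n)$, Theorem 1 retains its work bound but needs $\Theta(nm)$ rounds. Appendix A removes the dependence on range for narrow diagrams. We do not know whether this is possible with near-linear work on wide ones.

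Our bounds are in terms of whole exact diagrams. A recursive package can be faster on a gate that changes few nodes, and a coarse tolerance can produce smaller diagrams by accepting an uncontrolled error. Matrix product states [20] are incomparable: their bond dimension can be far below $W$, but they use dense linear algebra.

Finally, the precision in Theorem 2 is a worst-case bound far above a machine word. For Clifford+$T$ circuits, the exact values of [12] are shorter. We have not implemented our algorithms, and make no claim about measured speedups.

## A Additional results

Sieling and Wegener [15] showed that the basic BDD operations have polylogarithmic span. Their product construction does not carry over directly, because a tuple of EVDD nodes can be reached with exponentially many different coefficient vectors. We bound this number by the width of the output. Here we work over $\mathbb C$ with unit-cost arithmetic, conjugation and equality tests.

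**Theorem 4.** *Let $G$ be an invertible gate on at most $k$ qubits, of any range. Let $W\ge2$ bound the widths of $\psi$ and $G\psi$. From the reduced EVDD of $\psi$, that of $G\psi$ can be computed deterministically with work $nW^{O(1)}$ and span $O(\log n\log W)$. The constants depend on $k$.*

If $W$ is polylogarithmic in $n$, every circuit can thus be simulated with work $S\,\mathrm{polylog}\,n$ and span $m\,\mathrm{polylog}\,n$.

*Proof.* Write $G\psi=\sum_{s,s'}G_{s,s'}\,|s\rangle\langle s'|\,\psi$, where $s,s'$ range over the assignments to the qubits of $G$. There are at most $K=4^k$ summands. Each has a diagram, not necessarily reduced, obtained from that of $\psi$ by redirecting or zeroing edges at these qubits. Together they have at most $KW$ nodes per level.

The inner products between nodes at level $j$ are linear functions of those at level $j+1$. A parallel prefix product of matrices of dimension at most $(KW)^2$ computes all of them. Afterwards, linear relations among any constant number of nodes can be found in constant time.

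*Configurations.* A configuration of length $\ell\le K$ is a pair $(\tau,c)$. Here $\tau=(u_1,\dots,u_\ell)$ is a tuple of linearly independent nodes of one level, and $c$ lies in the group $\Gamma_\ell=(\mathbb C^*)^\ell/\mathbb C^*$. It stands for the line spanned by $\sum_ic_i[\![u_i]\!]$.

Reading a bit $y$ replaces each $[\![u_i]\!]$ by $\mathrm{val}(u_i,y)[\![u_i[y]]\!]$. If these vectors are independent, we call the transition *regular*. Whether it is regular depends only on $(\tau,y)$, and so does the element of $\Gamma_\ell$ by which it multiplies $c$.

Otherwise, we rewrite the sum over a maximal independent subtuple and omit zero coefficients. This gives a shorter configuration, or none if the sum is zero. The initial configuration is obtained from the $K$ roots by the same rewriting.

The reachable configurations at level $j$ stand for exactly the lines of the non-zero cofactors of $G\psi$. For a fixed $\tau$, different $c$ give different lines. Hence each tuple occurs in at most $W$ reachable configurations.

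*Enumeration.* We find the reachable configurations for $\ell=K,\dots,1$ in turn. Call a configuration of length $\ell$ a *seed* if it is the initial one, or arises from a longer reachable one by a single transition. The seeds are known from earlier phases, and all other reachable configurations of length $\ell$ arise from them by regular transitions. A prefix product of Boolean matrices finds the tuples that can be reached in this way. We delete all other tuples.

Now define matrices $M_0,\dots,M_n$ whose entries are finite subsets of $\Gamma_\ell$, with union as addition and the elementwise product as multiplication. The rows of $M_j$ are the tuples at level $j-1$ and an extra index $*$. Its columns are the tuples at level $j$ and $*$. The entries are:

- $M_j(\tau,\tau')$: the multipliers of the regular transitions from $\tau$ to $\tau'$;
- $M_j(*,\tau')$: the coefficient vectors of the seeds with tuple $\tau'$;
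- $M_j(*,*)=\{1\}$ and $M_j(\tau,*)=\emptyset$.

Row $*$ of $M_0\cdots M_j$ lists the reachable configurations of length $\ell$ at level $j$.

Every entry of every product $M_i\cdots M_j$ has at most $W$ elements. In row $*$, the elements in column $\tau'$ are themselves reachable configurations. For a row $\tau$, fix a reachable configuration $(\tau,c)$. Then $\lambda\mapsto(\tau',c\lambda)$ maps the entry in column $\tau'$ injectively to reachable configurations.

One matrix product, with duplicates removed, therefore costs $W^{O(K)}$ work and $O(\log W)$ span. Parallel prefix uses $O(n)$ products in $O(\log n)$ stages, and there are $K$ phases.

*Output.* At each level, we group the reachable configurations by line and choose one vector per line, taking $G\psi$ itself at the root. Each edge value is then a quotient of two known inner products. ∎
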